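\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\BO}{\mathrm{BO}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\OSC}{\mathrm{OSC}}
\newcommand{\SUP}{\mathrm{SUP}}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\Sp}{\mathcal S}
\newcommand{\D}{\mathscr D}
\newcommand{\U}{\mathbb U}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ch}{\mathfrak{Ch}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Sparse domination and $\BO$ operators]{A characterization of sparse domination on measure spaces with a ball-basis}
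\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B25, 60G46}
\keywords{Bounded oscillation operators, sparse operators, ball-basis, martingale filtration, weighted inequalities}

\begin{document}

\begin{abstract}
Karagulyan proved that bounded oscillation ($\BO$) operators on a measure space with a ball-basis are pointwise dominated by sparse operators. We turn this theorem into a characterization: a sublinear operator has a pointwise sparse bound if and only if it is dominated by a $\BO$ operator.

We also strengthen the conclusion. Every ball-basis with hull constant $\K$, doubling or not, is equivalent to at most $1+\log_2\K$ martingale filtrations, and the order $\log\K$ is optimal. The sparse families can be taken from these filtrations, which gives the sharp weighted estimates without the Besicovitch condition. Finally, the means in a sparse bound can be replaced by local mean oscillations exactly when the operator satisfies a testing condition on constants. This requires neither linearity, nor doubling, nor logarithmic regularity.
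\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Ball-bases and bounded oscillation operators}
This paper determines the exact scope of the sparse domination theorems of Karagulyan \cite{Kar23} and sharpens their conclusions. We begin with the setting of \cite{Kar19,Kar23}.

\begin{definition}
A \emph{ball-basis} in a measure space $(X,\mu)$ is a family of measurable sets, called balls, with the following properties.
\begin{enumerate}
\item[B1)] Every ball has finite positive measure.
\item[B2)] Any two points lie in a common ball.
\item[B3)] For every measurable $E$ and $\varepsilon>0$, some countable union $F$ of balls satisfies $\mu(E\triangle F)<\varepsilon$.
\item[B4)] Let $B^*$ be the union of the balls $A$ with $A\cap B\ne\varnothing$ and $\mu(A)\le2\mu(B)$. Every ball $B$ has a hull-ball $[B]\supset B^*$ with $\mu([B])\le\K\mu(B)$.
\end{enumerate}
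The basis is \emph{doubling} if, for some $\eta$, every ball $B$ with $B^*\ne X$ is strictly contained in a ball of measure at most $\eta\mu(B)$.
\end{definition}

As in \cite{Kar23}, arbitrary unions of balls are assumed measurable. Doubling is never assumed unless stated. Fix $r>0$, $\varrho\ge\rho>0$ and Banach spaces $\U,\mathbb V$, whose norms are both written $\|\cdot\|$. Put
\[
I(f)=\Big(\int_X\|f\|^r\Big)^{\varrho},\qquad
\av f_E=\frac{I(f\one_E)}{\mu(E)^\rho},\qquad
\av f_B^*=\sup_{A\supset B}\av f_A,
\]
where $A$ runs over balls. We write $\SUP_B(g)$ and $\OSC_B(g)$ for the essential suprema of $\|g(x)\|$ and of $\|g(x)-g(x')\|$ over $x,x'\in B$. Let $L^r_b$ consist of those $f\in L^r(X,\U)$ that vanish outside some ball. An operator $T:L^r_b\to L^0(X,\mathbb V)$ is \emph{sublinear} if $\|T(f+g)\|\le\|Tf\|+\|Tg\|$ a.e.

\begin{definition}
A sublinear operator $T$ is a \emph{$\BO$ operator} if the following hold for all $f\in L^r_b$.
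\begin{enumerate}
\item[T0)] $\mu\{\|Tf\|>\lambda\}\le(\LL_0I(f)/\lambda)^{1/\rho}$ for all $\lambda>0$.
\item[T1)] $\OSC_B(T(f\one_{X\setminus B^*}))\le\LL_1\av f_B^*$ for every ball $B$.
\item[T2)] Every ball $A$ with $A^*\ne X$ has a ball $B\supsetneq A$, independent of $f$, such that $\SUP_A(T(f\one_{B^*\setminus A^*}))\le\LL_2\av f_{B^*}$.
\end{enumerate}
\end{definition}

In \cite{Kar23} condition T0) is stated on each ball. Exhausting $X$ by balls shows that the two forms are equivalent.

An indexed family of sets $G$ is \emph{$\gamma$-sparse} if there are pairwise disjoint $E_G\subset G$ with $\mu(E_G)\ge\gamma\mu(G)$. Constants depending only on $\K,r,\rho,\varrho$, and on $\gamma$ when a sparse family is given, are called admissible. The symbols $\lesssim$ and $\sim$ refer to such constants.

\subsection{Operators dominated by fractional means}
We say that $T$ \emph{has a sparse bound} if there are $\LL$ and $\gamma$ with the following property. For every ball $B$ and every $f\in L^r_b$ supported in $B$, some $\gamma$-sparse family $\mathscr A$ of balls satisfies
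\begin{equation}\label{SB}
\|Tf\|\le\LL\sum_{G\in\mathscr A}\av f_G\one_G\quad\text{a.e. on }B.
\end{equation}

Such bounds were first proved for Calder\'on--Zygmund operators \cite{CR,LN,Lac}. Lerner \cite{Ler16} derived them from weak type estimates for $T$ and for the grand maximal truncation, which here reads
\[
\MM_Tf(x)=\sup_{B\ni x}\SUP_B\big(T(f\one_{X\setminus B^*})\big).
\]
More flexible sufficient conditions were given in \cite{LO,Lor,LLO}. For general ball-bases, the main theorem of \cite{Kar23} (Theorem 1.1 there) says that every $\BO$ operator has a sparse bound.

Condition T1) is not necessary. Multiplying $Tf$ by an indicator function preserves \eqref{SB} and in general destroys T1). The right substitute is the following condition, which involves neither smoothness nor truncations.
\begin{enumerate}
\item[T1$'$)] If $B_1,\dots,B_n$ are pairwise disjoint balls, $f=0$ on each $B_i^*$, and $\SUP_{B_i}(Tf)>\lambda$ for each $i$, then $\sum_i\mu(B_i)\le(\LL_1'I(f)/\lambda)^{1/\rho}$.
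\end{enumerate}

\begin{theorem}\label{Tchar}
For a sublinear operator $T$ on a measure space with a ball-basis, the following are equivalent.
\begin{enumerate}
\item[(a)] $T$ has a sparse bound.
\item[(b)] $T$ satisfies T0), T1$'$) and T2).
\item[(c)] $T$ satisfies T0) and T2), and $\MM_T$ satisfies T0).
\item[(d)] There is a $\BO$ operator $U$ with $\|Tf\|\le\|Uf\|$ a.e.\ for all $f\in L^r_b$.
\end{enumerate}
The best constants in (a)--(d) are comparable. In (d) one can take $Uf=\max\{\|Tf\|,\MM_Tf\}$.
\end{theorem}

Thus $\BO$ operators account for all pointwise sparse bounds of sublinear operators.

\begin{remark}
The closest earlier result in the converse direction is due to Laukkarinen and Lorist \cite{LaLo}. To prove that sparse bounds imply convex body bounds, they start from a sparse bound for a bilinear form on $\R^d$ and obtain, by randomization, a stopping family that controls the truncated forms. In substance this is a local version of (a)$\Rightarrow$(c) for linear operators on $\R^d$. Our Lemma \ref{Ldec} is an averaging argument of the same type. Theorem \ref{Tchar} covers sublinear operators, all parameters and non-doubling bases, and it adds the equivalence with (d).
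\end{remark}

\subsection{Martingale filtrations and weights}
The balls in the sparse bound of \cite{Kar23} have no nested structure. For this reason the sharp weighted estimates in \cite{Kar19} and \cite[Section 9.3]{Kar23} assume the Besicovitch condition. Adjacent dyadic systems serve this purpose in $\R^d$ \cite{Con} and in geometrically doubling spaces \cite{HK}, but a ball-basis need not be geometrically doubling. We show that such systems always exist.

\begin{theorem}\label{Tfil}
Let $N=\lfloor\log_2\K\rfloor+1$. There are $\Lambda,C_0>1$, depending only on $\K$, and families $\D^j=\bigcup_{k\in\mathbb Z}\D^j_k$, $1\le j\le N$, of sets called \emph{cells}, with the following properties. Put $t_k=\Lambda^k$, and let $X_k$ be the union of the balls of measure at most $t_k$.
\begin{enumerate}
\item[D1)] $\D_k^j$ is a countable measurable partition of $X_k$, and each of its cells lies in a cell of $\D^j_{k+1}$.
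\item[D2)] For every $Q\in\D_k^j$ there is a ball $B_Q$ with $\mu(B_Q)\le C_0\min\{\mu(Q),t_k\}$ that contains $Q$ and every ball of measure at most $t_k$ meeting $Q$.
\item[D3)] Every ball of measure at most $t_{k-1}$ lies in a cell of $\D^j_k$ for some $j$.
\end{enumerate}
In particular, every ball lies in a cell of comparable measure, and conversely.
\end{theorem}

In general at least $\lfloor\log_3\K\rfloor+1$ families are needed (Section \ref{Snum}). We do not determine the exact number between these two bounds.

A cell is always considered together with its indices $j,k$. For each cell $Q$ we fix a ball $G_Q$ with $\mu(G_Q)\lesssim\mu(Q)$ that contains all balls of measure at most $2\K\mu(B_Q)$ meeting $B_Q$; see Lemma \ref{Lgeo}.

\begin{definition}
A \emph{stopping family} $\Sp\subset\D^j$ consists of a root $Q_0$ and its descendants, where the children $P\in\ch(Q)$ of each $Q\in\Sp$ are pairwise disjoint subcells of $Q$ with
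\[
\sum_{P\in\ch(Q)}\mu(P)\le\mu(Q)/2,\qquad G_P\subset G_Q .
\]
It is a stopping family \emph{over} the ball $B$ if $B\subset Q_0$ and $\mu(Q_0)\lesssim\mu(B)$.
\end{definition}

Such a family is $1/2$-sparse, and $\mu\{\sum_{Q\in\Sp}\one_Q>n\}\le2^{-n}\mu(Q_0)$ for $n=0,1,\dots$.

\begin{theorem}\label{Tdy}
Let $T$ satisfy one of the conditions of Theorem \ref{Tchar} with constant $\LL$, and let $f\in L^r_b$ be supported in a ball $B$. There are a stopping family $\Sp$ over $B$, and sparse families $\Sp_j\subset\D^j$ with an admissible sparseness constant, such that a.e.\ on $B$
\begin{equation}\label{dy}
\|Tf\|+\MM_Tf\lesssim\LL\sum_{Q\in\Sp}\av f_{G_Q}\one_Q
\lesssim\LL\sum_{j=1}^N\sum_{R\in\Sp_j}\av f_R\one_R .
\end{equation}
\end{theorem}

The first inequality contains \cite[Theorem 1.1]{Kar23}, with the balls $G_Q$ as the sparse family and the cells $Q$ as the martingale family. In the last sum the means are taken over the nested sets themselves, and these come from filtrations independent of $T$ and $f$.

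\begin{corollary}\label{Cw}
Let $\varrho=1/r$, $\max\{1,r\}<p\le q<\infty$, $1/s=1/r-1/p$ and $\rho=1/q+1/s$. For a weight $w$ put
\[
[w]=\sup_B\Big(\frac1{\mu(B)}\int_Bw^q\Big)^{1/q}\Big(\frac1{\mu(B)}\int_Bw^{-s}\Big)^{1/s}.
\]
If $T$ is as in Theorem \ref{Tdy}, then for $f\in L^r_b$
\[
\|wTf\|_{L^q}\lesssim_{p,q}\LL\,[w]^{1+\max\{s/q,\;q/p'\}}\|wf\|_{L^p}.
\]
\end{corollary}

For $r=\rho=1$ this is the bound $[v]_{A_p}^{\max\{1,1/(p-1)\}}$ on $L^p(v)$, now valid on every ball-basis. For $r=1>\rho$ it is the bound $[w]_{A_{p,q}}^{\rho\max\{1,p'/q\}}$, which is optimal on $\R^d$ \cite{LMPT}. The latter is stated in \cite[Section 9.3]{Kar23} without proof and under the Besicovitch condition.

\subsection{Operators dominated by mean oscillations}
Let $r\ge1$, let $f_B$ be the mean of $f$ over $B$, and put $\av f_{\#,B}=\av{f-f_B}_B$. The second domination theorem of \cite{Kar23} (Theorem 1.2 there) has the coefficients $\av f^*_{\#,G}=\sup_{A\supset G}\av f_{\#,A}$. It concerns suprema of linear operators, and it assumes doubling, $\varrho=\rho=1/r$, a logarithmic strengthening of T1), and that $T1$ is constant. The related results of \cite{Kar25} keep these restrictions.

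For Calder\'on--Zygmund operators on $\R^d$ with $T1=0$, the local coefficients $\av f_{\#,G}$ were obtained by Benea and Bernicot \cite{BB}, and under the Dini condition by Lerner \cite{Ler26}. The condition $T1\in L^\infty$ and the necessity of cutoff testing appear in \cite{Ler26,DP}; see also \cite{Li}. The finer cancellative bounds of \cite{CLR,DP} use kernel smoothness or martingale structure that a general $\BO$ operator does not have.

Without doubling, the oscillation has to be measured against the next larger ball (Section \ref{Sosc}). For a ball $A$ with $A^*\ne X$ let
\[
\delta(A)=\inf\{\mu(G):\ G\text{ is a ball},\ G\cap A\ne\varnothing,\ G\not\subset A^*\}.
\]
Choose one such $G$ with $\mu(G)\le2\delta(A)$ and put $A^+=[G]$. If $A^*=X$, put $\delta(A)=\infty$ and $A^+=X$. Define
\[
\av f_{+,A}=\av{f-f_{A^+}}_A,\qquad \av f^*_{+,B}=\sup_{A\supset B}\av f_{+,A}.
\]
For a doubling basis, Lemma \ref{Ldelta} gives $\mu(A^+)\lesssim_\eta\mu(A)$, and hence
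\begin{equation}\label{dbl}
\av f_{+,A}\lesssim_\eta\av f_{\#,A^+}.
\end{equation}

\begin{theorem}\label{Tosc}
Let $r\ge1$, and let $T$ be a sublinear operator with a sparse bound, for instance a $\BO$ operator. Suppose that
\begin{enumerate}
\item[T3)] $\SUP_B(T(u\one_{B^*}))\le\LL_3\av u_B$ for every ball $B$ and every vector $u\in\U$.
\end{enumerate}
Then for every $f\in L^r_b$ supported in a ball $B$ there is a stopping family $\Sp$ over $B$ such that
\begin{equation}\label{osc}
\|Tf\|\lesssim(\LL+\LL_3)\Big(\av f_B+\sum_{Q\in\Sp}\av f_{+,G_Q}\one_Q\Big)\quad\text{a.e. on }B.
\end{equation}
Conversely, a uniform bound of this form implies T3), even if the sum is replaced by $\sum_{G\in\mathscr A}\av f_{+,G}\one_G$ with arbitrary $\gamma$-sparse families $\mathscr A$ of balls.
\end{theorem}

If $B^*\ne X$, then $\mu(B^+)\ge2\mu(B)$, so the first term in \eqref{osc} satisfies $\av f_B\lesssim\av f_{+,B}$. For functions that are not supported in $B$ we have the following version.

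\begin{theorem}\label{Tmed}
Let $r\ge1$ and $\varrho=\rho=1/r$. Let $\{T_\alpha\}$ be a countable family of linear operators on $L^r(X,\U)$ satisfying T1) uniformly on that space. Suppose that $Tf=\sup_\alpha\|T_\alpha f\|$ is finite a.e.\ and that $T$ is a $\BO$ operator, all constants being at most $\LL$. Suppose also that for every ball $B$, $u\in\U$ and $\varepsilon>0$,
\begin{equation}\label{R5}
\sup_\alpha\OSC_B(T_\alpha(u\one_H))\le\varepsilon\quad\text{for all balls $H$ containing some ball }H_0.
\end{equation}
Let $f\in L^r(X,\U)$, let $B$ be a ball, and let $m$ be a median of $Tf$ on $B$. Then there is a stopping family $\Sp$ over $B$ such that
\begin{equation}\label{med}
|Tf-m|\lesssim\LL\Big(\av{f-f_B}_B^*+\sum_{Q\in\Sp}\av f_{+,G_Q}\one_Q\Big)\quad\text{a.e. on }B.
\end{equation}
The term $\av{f-f_B}_B^*$ can be replaced by $\av f^*_{+,B}$ if, for all $\alpha$, $g$ and balls $D$,
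\begin{equation}\label{R4}
\OSC_D(T_\alpha(g\one_{X\setminus D^*}))\le\LL\sup_{A\supset D}\frac{\av g_A}{\log_2(1+\mu(A)/\mu(D))}.
\end{equation}
\end{theorem}

Uncountable families are covered by taking essential suprema. Compared with \cite[Theorem 1.2]{Kar23}, doubling is removed, all coefficients but the first are local, and the logarithm is used only for that first term. Section \ref{Sosc} shows that it is needed there.

\section{Preliminaries on balls and sparse families}

We use four facts from \cite[Lemmas 2.2--2.4 and Theorem 4.1]{Kar23}.
\begin{enumerate}
\item[F1)] There is an increasing sequence of balls such that every ball lies in one of them. In particular, a disjoint family of balls is countable.
\item[F2)] If a subset $E$ of a ball is covered by a family of balls, then the family contains pairwise disjoint $G_i$ with $E\subset\bigcup_iG_i^*$.
\item[F3)] Almost every point of a measurable set $E$ lies in a ball $A$ with $\mu(A\cap E)>\mu(A)/2$.
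\item[F4)] The operator $\MM f(x)=\sup_{B\ni x}\av f_B$ satisfies T0) with $\LL_0=\K^\rho$.
\end{enumerate}
We write $M$ for $\MM$ with $r=\rho=\varrho=1$. It is of weak type $(1,1)$, hence bounded on $L^p$ for $p>1$.

A \emph{$t$-ball} is a ball of measure at most $t$. For a set $E$, let $E^t$ be the union of $E$ and all $t$-balls meeting $E$. A \emph{$t$-island} is a $t$-ball $J$ with $J^t=J$. Two $t$-islands are equal or disjoint. A \emph{chain} is a finite sequence of balls in which consecutive members meet.

\begin{lemma}\label{Lgeo}
\begin{enumerate}
\item[(i)] Any family of $t$-balls with a common point lies in one $\K t$-ball.
\item[(ii)] A chain of at most $2^n$ $t$-balls lies in a $\K^nt$-ball.
\item[(iii)] If $E$ lies in a $t$-ball, then $E^t$ lies in a $\K^2t$-ball.
\item[(iv)] Every $t$-ball lies either in a ball with measure in $(t,\K t]$ or in a $t$-island.
\end{enumerate}
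\end{lemma}

\begin{proof}
For (i), take the hull of a member whose measure exceeds half of the supremum. Part (ii) follows by induction.

For (iii), let $B\supset E$ be a $t$-ball. For each $t$-ball $A$ meeting $B$, the set $A\cup B$ lies in a $\K t$-ball. All these balls contain $B$, so (i) applies again.

For (iv), let $A$ be a $t$-ball contained in no ball with measure in $(t,\K t]$. By (i), the $t$-balls containing $A$ lie in a $\K t$-ball $J$, which must be a $t$-ball. If a $t$-ball $G$ meets $J$, then $G\cup J$ lies in a $\K t$-ball. This ball contains $A$, so it is a $t$-ball, and therefore it lies in $J$.
\end{proof}

\begin{lemma}\label{Ldelta}
Let $A^*\ne X$. Then $A\subset A^+\not\subset A^*$ and
\[
2\mu(A)\le\delta(A)\le\mu(A^+)\le2\K\delta(A).
\]
If $\delta(A)>\K^2\mu(A)$, then $D=[A]$ satisfies $D=D^*=A^*$, and every ball $D'\supsetneq D$ has $\mu(D')\ge\delta(A)$.
\end{lemma}

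\begin{proof}
A ball $G\not\subset A^*$ meeting $A$ has $\mu(G)>2\mu(A)$, so $A\subset[G]$. This gives the first assertion. If $\delta(A)>\K^2\mu(A)$, then $[D]\subset A^*$. Thus $A^*\subset D\subset D^*\subset[D]\subset A^*$, and the rest follows from the definition of $\delta(A)$.
\end{proof}

\begin{lemma}\label{Lsp}
Let $\mathscr A$ be a $\gamma$-sparse family of balls. At most $2\K/\gamma$ of its members with measure in $[t,2t]$ contain a given point $x$. Moreover,
\begin{gather}
\sum_{G\in\mathscr A:\ x\in G,\ \mu(G)\ge t}\mu(G)^{-\rho}\lesssim t^{-\rho},\label{tail}\\
\mu\Big\{\sum_{G\in\mathscr A}\av f_G\one_{[G]}>\lambda\Big\}\lesssim(I(f)/\lambda)^{1/\rho}.\label{weak}
\end{gather}
\end{lemma}

\begin{proof}
The members in question lie in a $2\K t$-ball and contain disjoint sets of measure at least $\gamma t$. This proves the first claim, and \eqref{tail} follows.

For \eqref{weak}, put $\mathscr A_0=\{G:\av f_G>\lambda\}$ and $\mathscr A_k=\{G:2^{-k}\lambda<\av f_G\le2^{1-k}\lambda\}$ for $k\ge1$. Let $n_k=\sum_{G\in\mathscr A_k}\one_{[G]}$ and $\Omega_k=\bigcup_{G\in\mathscr A_k}G$, and fix $p>\max\{1,2/\rho\}$. For $h\ge0$ we have $\int_{[G]}h\le\K\gamma^{-1}\int_{E_G}Mh$, so $\int n_kh\lesssim\int_{\Omega_k}Mh$. By duality and F4),
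\[
\|n_k\|_p^p\lesssim\mu(\Omega_k)\lesssim2^{k/\rho}(I(f)/\lambda)^{1/\rho}.
\]
Wherever the sum in \eqref{weak} exceeds $\lambda$, we have $n_k>2^{k/2}/5$ for some $k\ge0$. Chebyshev's inequality and summation over $k$ give \eqref{weak}.
\end{proof}

\section{Construction of the filtrations}

We may assume $\K>1$, since a small increase of $\K$ does not change $N$. We first treat one scale. The repeated choice of thin boundaries is adapted from the estimate of the Nagata dimension by Le Donne and Rajala \cite{LR}. The islands account for the absence of doubling.

\begin{proposition}\label{Pone}
There is $\varepsilon=\varepsilon(\K)\in(0,1)$ such that, for every $t>0$, the union $X(t)$ of all $t$-balls has countable measurable partitions $\mathscr P^1,\dots,\mathscr P^N$ with the following properties.
\begin{enumerate}
\item[P1)] Each piece lies in a $\K^8t$-ball. It is either a $t$-island or contains $A^{\varepsilon t}$ for some ball $A$ with $\mu(A)>t/\K$.
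\item[P2)] Each $\varepsilon t$-ball meets only finitely many pieces of each partition, and it lies in a single piece of at least one of them.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a net.} Call a ball \emph{full} if its measure is in $(t/\K,t]$. Let $\mathscr J$ be the family of $t$-islands of measure at most $t/\K$, and let $Y=X(t)\setminus\bigcup\mathscr J$. Every $t$-ball lies either in $Y$ or in a member of $\mathscr J$, and the full balls lie in $Y$.

Every $x\in Y$ belongs to a $t$-ball that meets a full ball. Indeed, by Lemma \ref{Lgeo}(iv), $x$ lies in a full ball or in a $(t/\K)$-island $J$. In the second case $J\notin\mathscr J$, so some $t$-ball meets $J$ without lying in it. That ball must be full.

Choose a maximal family $A_1,A_2,\dots$ of full balls such that no $t$-ball meets two of them. By maximality, the sets $V_i=((A_i^t)^t)^t\subset Y$ cover $Y$. By Lemma \ref{Lgeo}(iii), $V_i^t$ lies in a $\K^8t$-ball. All the $A_{i'}$ with $V_{i'}^t\cap V_i^t\ne\varnothing$ lie in one $\K^{10}t$-ball, so there are at most $\K^{11}$ of them.

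List the sets $A_i$ and $V_i$ together as $\{E_l\}$. Each $E_l^t$ then meets $E_{l'}^t$ for at most $C_1=2\K^{11}$ indices $l'$.

\emph{Step 2: thin boundaries.} Since $\K<2^N$, we can fix $n=n(\K)$ with
\begin{equation}\label{nchoice}
C_1^N\K^{13}(\K2^{-N})^n<1 .
\end{equation}
Put $m=2^n$, $\varepsilon=\K^{-n-5}$, $\tau=\varepsilon t$ and $s=\K^3\tau$. By Lemma \ref{Lgeo}(ii), a chain of at most $4m$ $s$-balls lies in a $t$-ball. Define
\[
E^{(0)}=E,\qquad E^{(h)}=\big((E^{(h-1)})^s\big)^\tau .
\]
Then $E^{(m+1)}\subset E^t$, and the sets $A_i^{(m)}$ are pairwise disjoint.

Say that a set \emph{cuts} a ball if it meets the ball but does not contain it. For $h\ge1$, the set $E^{(h)}$ cuts no $\tau$-island, because it has the form $F^\tau$. An $s$-ball is cut by at most one of $E^{(1)},\dots,E^{(m)}$, and in that case it lies in $E^t$.

Take a maximal disjoint family $\{Z_\nu\}$ of balls with measure in $(\tau,\K\tau]$, and choose $s$-balls $Z_\nu'\supset Z_\nu^{\K\tau}$. By Lemma \ref{Lgeo}(iv), every $\tau$-ball lies in a $\tau$-island or in some $Z'_\nu$.

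We define decreasing index sets $\mathscr Z^0\supset\dots\supset\mathscr Z^N$, starting with the set $\mathscr Z^0$ of all $\nu$. Put
\[
M_j=\sup_l\#\{\nu\in\mathscr Z^j:\ Z_\nu'\subset E_l^t\}.
\]
The $Z_\nu$ are disjoint, so $M_0\le\K^8t/\tau=\K^{n+13}$. Suppose $\mathscr Z^{j-1}$ is given. For each $l$ the pigeonhole principle gives $h\in\{1,\dots,m\}$ such that $E_{l,j}=E_l^{(h)}$ cuts at most $M_{j-1}/m$ of the balls $Z_\nu'$ with $\nu\in\mathscr Z^{j-1}$. Let $\mathscr Z^j$ consist of those $\nu\in\mathscr Z^{j-1}$ for which $Z'_\nu$ is cut by some $E_{l,j}$.

By Step 1, $M_j\le C_1M_{j-1}/m$. Hence $M_N<1$ by \eqref{nchoice}, which means that $\mathscr Z^N=\varnothing$. So for every $\tau$-ball there is a $j$ such that none of the sets $E_{l,j}$ cuts it.

\emph{Step 3: the partitions.} Let $A_{i,j}$ and $V_{i,j}$ be the enlargements of $A_i$ and $V_i$ chosen at stage $j$. Let $\mathscr P^j$ consist of the members of $\mathscr J$ and the sets
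\[
W_i=A_{i,j}\cup\Big(V_{i,j}\setminus\Big(\bigcup_{i'}A_{i',j}\cup\bigcup_{i'<i}V_{i',j}\Big)\Big).
\]
The $W_i$ partition $Y$, and $A_i^\tau\subset W_i\subset V_i^{(m)}\subset V_i^t$. This gives P1). A $\tau$-ball meeting $W_i$ lies in $V_i^t$, which can happen for at most $\K^{11}$ indices $i$. Finally, a ball in $Y$ that is cut by no $E_{l,j}$ lies in a single $W_i$. This gives P2).
\end{proof}

The partitions are made nested by means of a parent map, as in \cite{Chr,HK}.

\begin{proof}[Proof of Theorem \ref{Tfil}]
Put $\Lambda=\K^{11}/\varepsilon$ and $b_k=\K^9t_k$, so that $\K^2b_{k-1}=\varepsilon t_k$. Fix $j$, and let $\mathscr P_k$ be the $j$-th partition of $X_k$ given by Proposition \ref{Pone}. In each piece $W$ choose a point $z_W$, and enumerate these points.

Define $p_k:X\to X$ by $p_k=z_W$ on $W\in\mathscr P_k$ and $p_k(x)=x$ off $X_k$. Preimages of measurable sets under $p_k$ are measurable. For $n\le k$ put $p_{k,n}=p_k\circ\dots\circ p_n$. By P1), Lemma \ref{Lgeo}(i) and induction on $k$,
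\begin{equation}\label{drift}
p_{k,n}(x)\in\{x\}^{b_k}.
\end{equation}

The set $\{x\}^{b_{k-1}}$ is either $\{x\}$ or a subset of an $\varepsilon t_k$-ball. So by \eqref{drift} and P2), the sequence $(p_{k,n}(x))_{n<k}$ takes finitely many values. Let $\Omega_k(x)\ne\varnothing$ be the set of values taken infinitely often. Then $p_k(\Omega_{k-1}(x))=\Omega_k(x)$, and $\Omega_k(x)=\{x\}$ for $x\notin X_k$.

Let $q_0(x)$ be the first element of $\Omega_0(x)$. For $k>0$ put $q_k=p_k\circ q_{k-1}$. For $k\le0$ let $q_{k-1}(x)$ be the first element of $\Omega_{k-1}(x)$ that $p_k$ maps to $q_k(x)$. Then $q_k=p_k\circ q_{k-1}$ for all $k$. The level sets of $q_k$ in $X_k$ are measurable, since they arise by countable operations from preimages under the maps $p_{k,n}$.

Let $\D_k^j$ consist of these level sets, namely
\[
Q_W=\{x\in X_k:\ q_{k-1}(x)\in W\},\qquad W\in\mathscr P_k .
\]
Property D1) is immediate. With $b=b_{k-1}$, \eqref{drift} gives
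\begin{equation}\label{sandwich}
\{x:\ \{x\}^b\subset W\}\subset Q_W\subset W^b .
\end{equation}

If $W$ is a $t_k$-island, then $Q_W=W$, and D2) holds with $B_Q=W$. Otherwise P1) and \eqref{sandwich} show that $Q_W$ contains a ball of measure greater than $t_k/\K$, while $Q_W^{t_k}$ lies in a $\K^{12}t_k$-ball. So D2) holds with $C_0=\K^{13}$.

If $B$ is a $t_{k-1}$-ball, then $B^b$ lies in an $\varepsilon t_k$-ball. By P2) it lies in a piece $W$ for some $j$, and then $B\subset Q_W$ by \eqref{sandwich}. This is D3).
\end{proof}

\section{Truncations of sublinear operators}

The level sets of $\MM_Tf$ are unions of balls. So $\MM_Tf$ is measurable, and $\MM_T$ is sublinear.

\begin{lemma}\label{Ldec}
If a sublinear operator $T$ satisfies T1$'$), then $\MM_T$ satisfies T0) with constant $\lesssim\LL_1'$.
\end{lemma}

\begin{proof}
The set $\{\MM_Tf>2\lambda\}$ is the union of the balls $B$ with $\SUP_B(T(f\one_{X\setminus B^*}))>2\lambda$. Apply F2) to their hulls and use F1). It then suffices to bound $\sum_{i=1}^n\mu(B_i)$ for finitely many such balls with pairwise disjoint $B_i^*$.

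For $J\subset\{1,\dots,n\}$ put $g_J=\sum_{i\in J}f\one_{B_i^*}$ and $h_J=f-g_J$. If $i\notin J$, then
\[
f\one_{X\setminus B_i^*}=g_J+h_{J\cup\{i\}},
\]
and both terms vanish on $B_i^*$. Hence, for each $i$ and each of the $2^{n-1}$ sets $J\not\ni i$,
\[
\SUP_{B_i}(Tg_J)>\lambda\quad\text{or}\quad\SUP_{B_i}(Th_{J\cup\{i\}})>\lambda .
\]
Apply T1$'$) to each of the $2^{n+1}$ functions $g_J,h_J$ and add the results. Since $I(g_J),I(h_J)\le I(f)$, we get
\[
2^{n-1}\sum_i\mu(B_i)\le2^{n+1}(\LL_1'I(f)/\lambda)^{1/\rho}.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lmaj}
Let a sublinear operator $T$ have a sparse bound with constant $\LL$. Then $T$ satisfies T0), T1$'$) and T2), and $Uf=\max\{\|Tf\|,\MM_Tf\}$ is a $\BO$ operator. All the constants are $\lesssim\LL$.
\end{lemma}

\begin{proof}
We may apply \eqref{SB} on arbitrarily large balls. Thus T0) follows from \eqref{weak} and F1).

Suppose $f=0$ on $B^*$. A ball $G$ that meets $B$ and has $\av f_G\ne0$ satisfies $\mu(G)>2\mu(B)$, so $B\subset[G]$. Hence, everywhere on $B$,
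\[
\SUP_B(Tf)\le\LL\sum_{G\in\mathscr A}\av f_G\one_{[G]}.
\]
One family $\mathscr A$ serves for any finite number of balls $B$, so \eqref{weak} gives T1$'$). By Lemma \ref{Ldec}, $U$ satisfies T0).

Next, \eqref{SB} and \eqref{tail} show that
\begin{equation}\label{off}
\SUP_A(Tg)\lesssim\LL\,I(g)\,t^{-\rho}
\end{equation}
whenever every ball meeting both $A$ and $\{g\ne0\}$ has measure at least $t$.

Let $f=0$ on $B^*\ne X$. Then $\|Tf\|\le\SUP_B(Tf)\le\MM_Tf$ a.e.\ on $B$, so $Uf=\MM_Tf$ a.e.\ on $B$. Take $x,x'\in B$ and a ball $A\ni x$. Let $G$ be a ball meeting both $A$ and $\{f\ne0\}\setminus A^*$. Then $\mu(G)>2\mu(A)$, so $[G]\ni x$. Also $[G]\not\subset B^*$. Therefore
\begin{equation}\label{Gbig}
\mu(G)\ge\max\{2\mu(A),\ \delta(B)/\K\}.
\end{equation}
By \eqref{off}, $\MM_Tf(x)\lesssim\LL I(f)\delta(B)^{-\rho}$. Since $\mu((B^+)^*)\lesssim\delta(B)$, this proves T2) for $U$, and hence for $T$, with the pair of balls $B\subsetneq B^+$.

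For T1), let $H$ be the hull of the larger of $A$ and $B$. Then $H\supset A\cup B$, and \eqref{Gbig} gives $\mu(G)\gtrsim\mu(H)$. Using \eqref{off} again,
\begin{align*}
\SUP_A(T(f\one_{X\setminus A^*}))
&\le\SUP_H(T(f\one_{X\setminus H^*}))+\SUP_A(T(f\one_{H^*\setminus A^*}))\\
&\le\MM_Tf(x')+C\LL\av f_{[H]}.
\end{align*}
Taking the supremum over $A$ gives $\MM_Tf(x)\le\MM_Tf(x')+C\LL\av f_B^*$. By symmetry this is T1) for $U$.
\end{proof}

\begin{lemma}\label{Ldb}
Condition (d) of Theorem \ref{Tchar} implies (b).
\end{lemma}

\begin{proof}
Conditions T0) and T2) pass from $U$ to $T$. If $f=0$ on $B^*$, then T1) for $U$ gives
\[
\SUP_B(Tf)\le\|Uf(x)\|+\LL_1(U)\MM f(x)\quad\text{for a.e. }x\in B.
\]
Now T1$'$) follows from T0) for $U$ and F4).
\end{proof}

\begin{lemma}\label{Lsize}
Let $T$ satisfy (c) with constant $\LL$. If $f=0$ on $A^*\ne X$, then $\SUP_A(Tf)\lesssim\LL I(f)\delta(A)^{-\rho}$.
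\end{lemma}

\begin{proof}
If $g=0$ on $D^*$ for a ball $D$, then $\MM_Tg\ge\SUP_D(Tg)$ on $D$. By T0) for $\MM_T$,
\begin{equation}\label{size0}
\SUP_D(Tg)\le\LL I(g)\mu(D)^{-\rho}.
\end{equation}
This settles the case $\delta(A)\le\K^2\mu(A)$.

Otherwise let $D=[A]$, and let $D'\supsetneq D$ be given by T2). By Lemma \ref{Ldelta}, $f=0$ on $D^*$ and $\mu(D')\ge\delta(A)$. Apply T2) to the part of $f$ on $(D')^*$, and apply \eqref{size0} on $D'$ to the remaining part.
\end{proof}

\section{Proofs of Theorems \ref{Tchar} and \ref{Tdy}}

The next proposition follows the stopping scheme of \cite{Lac,Ler16}. As in \cite{BB,Ler26}, a different constant may be subtracted at each cell.

\begin{proposition}\label{Pstop}
Let $T$ satisfy (c) with constant $\LL$, let $f\in L^r(X,\U)$, and assign a vector $c_Q\in\U$ to every cell. Put $g_Q=(f-c_Q)\one_{B_Q^*}$. Every cell $Q_0$ is the root of a stopping family $\Sp$ such that, a.e.\ on $Q_0$,
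\begin{equation}\label{master}
\|Tg_{Q_0}\|\lesssim\sum_{Q\in\Sp}\Big(\LL\av{f-c_Q}_{G_Q}\one_Q+\sum_{P\in\ch(Q)}\|T((c_P-c_Q)\one_{B_P^*})\|\one_P\Big).
\end{equation}
Moreover,
\begin{equation}\label{child}
\av{f-c_Q}_{G_P^+}\lesssim\av{f-c_Q}_{G_Q}\quad\text{for }P\in\ch(Q).
\end{equation}
\end{proposition}

\begin{proof}
We work in the filtration $\D$ containing $Q_0$ and construct the children of a cell $Q$. Put $h=(f-c_Q)\one_{G_Q}$, $g=g_Q=h\one_{B_Q^*}$ and $a=\av h_{G_Q}$. If $a=0$, then $Tg=0$ a.e.\ and $Q$ has no children. Otherwise, for an admissible $\lambda$ to be chosen, let
\[
E=\big\{x\in X:\ \max\{\|Tg\|,\ \MM_Tg,\ \LL\MM h\}(x)>\lambda\LL a\big\}.
\]
By (c) and F4), $\mu(E)\lesssim\lambda^{-1/\rho}\mu(Q)$.

Call a ball $A$ \emph{dense} if $\mu(A\cap E)>\mu(A)/2$. Call $P\in\D_k$ \emph{bad} if it meets a dense ball $A$ with $t_{k-1}<\mu(A)\le t_k$. In that case D2) gives $A\subset B_P$ and $\mu(B_P)\lesssim\mu(A)$, so $M\one_E\gtrsim1$ on $P$. The union of the bad cells therefore has measure $\lesssim\lambda^{-1/\rho}\mu(Q)$. Fix $\lambda$ so large that this measure is at most $\mu(Q)/2$, and that
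\begin{equation}\label{small}
\K\mu(G_P)<\mu(B_Q)\quad\text{for all bad }P.
\end{equation}

Dense balls have measure less than $2\mu(E)$, so the levels of bad cells are bounded above. Let $\ch(Q)$ consist of the bad cells that meet $Q$ and lie in no bad cell of a higher level. They are pairwise disjoint and contained in $Q$. By F3) they cover almost all of $E\cap Q$. Hence
\begin{equation}\label{good}
\|Tg\|\le\lambda\LL a\quad\text{a.e. on }Q\setminus\bigcup\ch(Q).
\end{equation}

Let $P\in\ch(Q)$ have level $k$. By \eqref{small}, $B_P^*\subset[B_P]\subset B_Q^*$ and $B_Q\not\subset G_P^*$. The second relation gives $\delta(G_P)\le\mu(B_Q)$, so $\mu(G_P^+)\le2\K\mu(B_Q)$. Thus $G_P\subset G_P^+\subset G_Q$.

We claim that \emph{every ball $A\supset P$ with $A\not\subset B_P$ has a point outside $E$}. By D2), $\mu(A)>t_k$. If $A$ were dense, some cell of a higher level containing $P$ would be bad, contrary to the choice of $P$. This proves the claim.

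Apply the claim to $G_P^+$, to $D=B_P^+$ and to $[D]$. We obtain
\[
\av h_{G_P^+}\le\lambda a,\qquad
\SUP_D(T(g\one_{X\setminus D^*}))\le\lambda\LL a,\qquad
\av h_{[D]}\le\lambda a.
\]
The first inequality is \eqref{child}. Since $\mu([D])\lesssim\delta(B_P)$, Lemma \ref{Lsize} gives
\[
\SUP_{B_P}(T(g\one_{D^*\setminus B_P^*}))\lesssim\LL\av h_{[D]}\lesssim\LL a .
\]
Therefore $\|T(g\one_{X\setminus B_P^*})\|\lesssim\LL a$ a.e.\ on $P$.

Now $g\one_{B_P^*}=(c_P-c_Q)\one_{B_P^*}+g_P$. Combining this with \eqref{good} and sublinearity, we get, a.e.\ on $Q$,
\[
\|Tg_Q\|\le C\LL a+\sum_{P\in\ch(Q)}\big(\|T((c_P-c_Q)\one_{B_P^*})\|+\|Tg_P\|\big)\one_P .
\]
Iterate this inequality, starting from $Q_0$. The $n$-th generation has measure at most $2^{-n}\mu(Q_0)$, so the iteration stops at almost every point. This gives \eqref{master}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tchar}]
By Lemma \ref{Lmaj}, (a) implies (b) and (d). By Lemma \ref{Ldb}, (d) implies (b). By Lemma \ref{Ldec}, (b) implies (c).

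Assume (c), and let $f$ be supported in $B$. Choose a cell $Q_0\supset B$ with $\mu(Q_0)\lesssim\mu(B)$, and take all $c_Q=0$ in Proposition \ref{Pstop}. Then $g_{Q_0}=f$, and $T0=0$ by T0). So
\begin{equation}\label{first}
\|Tf\|\lesssim\LL\sum_{Q\in\Sp}\av f_{G_Q}\one_Q\quad\text{a.e. on }B.
\end{equation}
Since $\mu(G_Q)\lesssim\mu(Q)$, the balls $G_Q$ form a sparse family with an admissible constant. This is (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tdy}]
The operator $U=\max\{\|T\cdot\|,\MM_T\}$ is a $\BO$ operator, so it satisfies (c). Inequality \eqref{first} for $U$ is the first part of \eqref{dy}.

For $Q\in\Sp$ choose a cell $R(Q)\supset G_Q$ with $\mu(R(Q))\lesssim\mu(Q)$. Then $\av f_{G_Q}\one_Q\lesssim\av f_{R(Q)}\one_{R(Q)}$. The sets $E_Q\subset R(Q)$ are disjoint and $\mu(E_Q)\gtrsim\mu(R(Q))$. So each set occurs as $R(Q)$ only boundedly many times, and the distinct sets $R(Q)$ form a sparse family. Let $\Sp_j$ consist of those chosen from $\D^j$.
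\end{proof}

\section{Proofs of Theorems \ref{Tosc} and \ref{Tmed}}

\begin{proof}[Proof of Theorem \ref{Tosc}]
Assume T3). Let $Q_0\supset B$ be a cell with $\mu(Q_0)\lesssim\mu(B)$, and let $c\in\U$. Apply Proposition \ref{Pstop} with $c_{Q_0}=c$ and with $c_P=f_{G_P^+}$ for all other cells.

For a constant $u$, the quantity $\av u_A=\|u\|^{r\varrho}\mu(A)^{\varrho-\rho}$ is nondecreasing in $A$. Hence T3), Jensen's inequality and \eqref{child} give, for $P\in\ch(Q)$,
\begin{align*}
\SUP_P\big(T((c_P-c_Q)\one_{B_P^*})\big)&\le\LL_3\av{c_P-c_Q}_{G_P^+}\\
&\le\LL_3\av{f-c_Q}_{G_P^+}\lesssim\LL_3\av{f-c_Q}_{G_Q}.
\end{align*}
So for every $f\in L^r(X,\U)$, inequality \eqref{master} becomes
\begin{equation}\label{local}
\|T((f-c)\one_{B_{Q_0}^*})\|\lesssim(\LL+\LL_3)\Big(\av{f-c}_{G_{Q_0}}+\sum_{Q\in\Sp}\av f_{+,G_Q}\one_Q\Big)
\end{equation}
a.e.\ on $Q_0$. For $f$ supported in $B$ and $c=0$, this gives \eqref{osc}.

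For the converse, take a ball $A$, $f=u\one_{A^*}$ and $B=[A]$. Then $\av f_B\lesssim\av u_A$. Fix $x\in A$ and put $t=\mu(A)/\K$. We split the balls $G\ni x$ of a sparse family into three groups.
\begin{itemize}
\item Suppose $\mu(G)\ge t$. By Jensen's inequality, $\av f_{+,G}\lesssim I(f)\mu(G)^{-\rho}$. By \eqref{tail}, these terms have sum $\lesssim\av u_A$.
\item Suppose $\mu(G)<t$ and $\delta(G)\le t$. Then $\mu(G^+)\le2\mu(A)$, so $G^+\subset A^*$ and $\av f_{+,G}=0$.
\item Suppose $\mu(G)<t<\delta(G)$. Any two such balls satisfy $G'\subset G^*$, so their measures differ by a factor of at most $\K$. By Lemma \ref{Lsp} there are boundedly many of them. Each has $\av f_{+,G}\le\av u_G\le\av u_A$.
\end{itemize}
The right-hand side of the assumed bound is thus at most a constant times $\av u_A$ on $A$. This is T3).
\end{proof}

\begin{lemma}\label{Llog}
Let $r\ge1$ and $\varrho=\rho=1/r$. For balls $B\subset A$,
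\[
\av{f-f_B}_A\lesssim\log_2(1+\mu(A)/\mu(B))\,\av f^*_{+,B}.
\]
\end{lemma}

\begin{proof}
Put $B_0=B$ and $B_{l+1}=B_l^+$. As long as $A\not\subset B_l^*$, we have $\mu(A)\ge\delta(B_l)\ge2\mu(B_l)$ and $\mu(B_{l+1})\ge2\mu(B_l)$. So there is a first index $i$ with $A\subset B_i^*$. It satisfies $2^i\mu(B)\le\mu(A)$ and $\mu(B_i)\le2\K\mu(A)$.

The ball $H=[B_i]$ contains $A$ and $B_i$, and its measure is comparable to that of each. Therefore
\begin{align*}
\av{f-f_B}_A&\le\av{f-f_{H^+}}_A+\|f_{H^+}-f_{B_i}\|+\sum_{l<i}\|f_{B_{l+1}}-f_{B_l}\|\\
&\lesssim\av f_{+,H}+\sum_{l<i}\av f_{+,B_l}\le(1+i)\av f^*_{+,B}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmed}]
We first check T3). For a ball $A$ and a large ball $H$ write $u\one_{A^*}=u\one_H-u\one_{H\setminus A^*}$. By \eqref{R5} and T1), $\OSC_A(T_\alpha(u\one_{A^*}))\le\LL\|u\|$ for all $\alpha$. The same bound then holds for $T$. By T0), $T(u\one_{A^*})\lesssim\LL\|u\|$ on a part of $A$ of positive measure. So T3) holds with $\LL_3\lesssim\LL$.

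Choose $Q_0$ as before, and put $D=B_{Q_0}$, $g=(f-f_B)\one_{D^*}$ and $h=f-g$. For every ball $H\supset D^*$,
\[
h=f_B\one_H+(f-f_B)\one_{H\setminus D^*}+f\one_{X\setminus H}.
\]
Let $H$ exhaust $X$. The contributions of the first and third terms to $\OSC_D(T_\alpha h)$ tend to zero uniformly in $\alpha$, by \eqref{R5} and T1) respectively.

The middle term contributes $\lesssim\LL\Theta$, where $\Theta=\av{f-f_B}_B^*$. Under \eqref{R4} we may take $\Theta=\av f^*_{+,B}$ instead, by Lemma \ref{Llog} and $\mu(D)\sim\mu(B)$. In both cases $\av{f-f_B}_{G_{Q_0}}\lesssim\Theta$.

Thus $\OSC_D(Th)\lesssim\LL\Theta$. By linearity of the $T_\alpha$ we have $|Tf-Th|\le Tg$. So there is a constant $m'$ with
\[
|Tf-m'|\le Tg+C\LL\Theta\quad\text{a.e. on }B.
\]
By T0), $Tg\lesssim\LL\Theta$ on more than half of $B$, whence $|m-m'|\lesssim\LL\Theta$. It remains to estimate $Tg$ by \eqref{local} with $c=f_B$.
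\end{proof}

\section{Weighted inequalities}

We use the method of parallel stopping families; compare \cite{FH} for Euclidean cubes. No reverse H\"older inequality is needed.

\begin{proof}[Proof of Corollary \ref{Cw}]
Constants here may depend on $p$ and $q$. By \eqref{dy}, F1) and monotone convergence, it suffices to treat $\sum_{Q\in\Sp}\av f_Q\one_Q$, where $\Sp$ is a finite $\gamma$-sparse family of distinct cells of one filtration.

Put $v=w^q$, $\sigma=w^{-s}$ and $\kappa_Q=v(Q)^{1/q}\sigma(Q)^{1/s}\mu(Q)^{-\rho}$. H\"older's inequality gives $\mu(E)^\rho\le v(E)^{1/q}\sigma(E)^{1/s}$ for every $E$. Together with D2), this shows that $1\le\kappa_Q\lesssim[w]$. Splitting $\Sp$ and summing a geometric series at the end, we may assume $\kappa\le\kappa_Q<2\kappa$ on $\Sp$. Taking $E=E_Q$ we get
\begin{equation}\label{EQ}
\sigma(Q)\lesssim\kappa^s\sigma(E_Q),\qquad v(Q)\lesssim\kappa^qv(E_Q).
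\end{equation}

Put $\nu(Q)=\sigma(Q)^{1/p}v(Q)^{1/q'}$. We claim that
\begin{equation}\label{pack}
\sum_{Q\in\Sp:\,Q\subset P}\nu(Q)\lesssim\nu(P),\qquad P\in\Sp.
\end{equation}
For a small fixed $\epsilon>0$ we have on $\Sp$
\[
\nu(Q)\sim\kappa^\epsilon\mu(Q)^{\epsilon\rho}\sigma(Q)^{1/p-\epsilon/s}v(Q)^{1/q'-\epsilon/q}.
\]
The three exponents are positive, and their sum is $1/p+1/q'\ge1$. Let $a_n$ be the total measure of the $n$-th generation of $\Sp$ below $P$. Sparseness gives $\sum_{l\ge n}a_l\le a_n/\gamma$, so $a_n\lesssim(1-\gamma)^n\mu(P)$. By H\"older's inequality, this generation contributes $\lesssim(1-\gamma)^{n\epsilon\rho}\nu(P)$. This proves \eqref{pack}.

Normalize $\|wf\|_{L^p}=1$. Then $\phi=\|f\|\sigma^{-1/r}$ has norm one in $L^p(\sigma)$. Let $h\ge0$ have norm one in $L^{q'}(v)$. With maxima taken over $R\in\Sp$, $R\supset Q$, define
\begin{gather*}
F_Q=\max_R\Big(\frac1{\sigma(R)}\int_R\phi^r\sigma\Big)^{1/r},\qquad
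H_Q=\max_R\frac1{v(R)}\int_Rhv,\\
x_Q=F_Q\,\sigma(Q)^{1/p},\qquad y_Q=H_Q\,v(Q)^{1/q'}.
\end{gather*}
Then $x_Q,y_Q\le1$. By \eqref{EQ} and Doob's inequality,
\[
\sum_{Q\in\Sp}x_Q^p\lesssim\kappa^s,\qquad \sum_{Q\in\Sp}y_Q^{q'}\lesssim\kappa^q.
\]

Let $\mathscr F$ consist of the maximal members of the families $\{Q:2^n<F_Q\le2^{n+1}\}$, $n\in\mathbb Z$. Define $\mathscr H$ in the same way from $H_Q$. Doob's inequality gives $\sum_{\mathscr F}x_P^p\lesssim1$ and $\sum_{\mathscr H}y_P^{q'}\lesssim1$.

If $F_QH_Q>0$ and $P$ is the smallest member of $\mathscr F\cup\mathscr H$ containing $Q$, then $F_Q\le2F_P$ and $H_Q\le2H_P$. By \eqref{pack},
\[
\sum_{Q\in\Sp}\av f_Q\int_Qhv\le2\kappa\sum_{Q\in\Sp}F_QH_Q\,\nu(Q)\lesssim\kappa\sum_{P\in\mathscr F\cup\mathscr H}x_Py_P .
\]
Apply H\"older's inequality with exponents $(p,p')$ on $\mathscr F$ and $(q,q')$ on $\mathscr H$. Since $y_P^{p'}\le y_P^{q'}$ and $x_P^q\le x_P^p$, the last sum is $\lesssim\kappa^{q/p'}+\kappa^{s/q}$. Duality and summation over dyadic $\kappa\lesssim[w]$ finish the proof.
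\end{proof}

\section{Examples and sharpness}

\subsection{The number of filtrations}\label{Snum}
Let $\K\ge3$ and $d=\lfloor\log_3\K\rfloor$. In $\R^d$ take all open axis-parallel cubes with side lengths $3^n$, $n\in\mathbb Z$. They form a ball-basis with $B^*=[B]=3B$, so B4) holds with the constant $3^d\le\K$.

Suppose $N$ families satisfy D1)--D3). The interiors of their cells of level $0$ form an open cover of $\R^d$ by uniformly bounded sets, with multiplicity at most $N$. Lebesgue's covering theorem gives $N\ge d+1$.

\subsection{The coefficients in the oscillation bounds}\label{Sosc}
Without doubling, $\av f_{+,G}$ cannot be replaced by $\av f_{\#,G}$, or even by $\av f^*_{\#,G}$. Take $\varrho=\rho=1/r$ and $X=\{0,1\}$ with masses $\varepsilon<1/4$ and $1-\varepsilon$. Let the balls be $\{0\}$, $\{1\}$ and $X$, so that we may take $\K=2$. Let $T$ be the identity, $B=X$ and $f=\one_{\{0\}}$. The left-hand sides of \eqref{osc} and \eqref{med} equal $1$ at the point $0$. On the other hand, $\av f_X$ and all $\av f^*_{\#,G}$ are at most $2\varepsilon^{1/r}$.

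The logarithm in \eqref{R4} is optimal. Take the dyadic intervals of $X=[0,1)$, $r=\rho=\varrho=1$, and a nonincreasing function $0\le\theta\le1$. With $J_n=[0,2^{-n})$, consider separately each operator
\[
T_nf=\theta(2^n)(f_{J_n}-f_X)\one_{J_n}.
\]
It annihilates constants and has $L^1$ norm at most $2$. The oscillation of $T_n(f\one_{X\setminus D^*})$ on $D$ vanishes unless $D\supsetneq J_n$, and in that case it is at most $\theta(1/|D|)\av f_X$. So \eqref{R4} holds uniformly with the factor $\theta(\mu(A)/\mu(D))$ in place of the reciprocal logarithm.

For $f(x)=\log(1/x)$, the mean oscillation of $|T_nf|$ on $J_{n-1}$ is comparable to $n\theta(2^n)$. By \eqref{dbl}, estimate \eqref{med} with first term $\av f^*_{+,B}$ would bound this by $C\|f\|_{\BMO}$. That forces $\theta(2^n)\lesssim1/n$.

\subsection{The Carleson operator}
Let $S^*f=\sup_m|S_mf|$ be the maximal partial sum operator of trigonometric Fourier series. It has a sparse bound with $\varrho=\rho=1/r$ for every $r>1$ (see \cite{Kar19}). It satisfies T3), because the partial sums of indicators of arcs are uniformly bounded. By Theorem \ref{Tosc} and \eqref{dbl}, for $f\in L^r(\mathbb T)$ there is a sparse family $\mathscr A$ of arcs with
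\[
S^*f\lesssim\av f_{\mathbb T}+\sum_{G\in\mathscr A}\av f_{\#,G}\one_G\quad\text{a.e.}
\]

In contrast, the estimate relative to a median with coefficients $\av f^*_{\#,G}$ fails for $S^*$. In fact $S^*$ is not bounded on $\BMO(\mathbb T)$, contrary to what is stated in \cite[Section 9.1]{Kar23}. The abstract theorem there does not apply, because modulated singular integrals do not satisfy \eqref{R5}.

To see the failure, consider
\[
f_n(x)=\sum_{k=1}^{n-1}\frac{\cos kx}k+\sum_{k=1}^n\frac{\cos(2n-k)x-\cos(2n+k)x}k .
\]
The polynomials $\sum_{k\le n}k^{-1}\sin kx$ are uniformly bounded. Up to sign, the first sum is the conjugate of such a polynomial. The second is Fej\'er's polynomial $2\sin2nx\sum_{k\le n}k^{-1}\sin kx$. Hence $\|f_n\|_{\BMO}+\|f_n\|_2\lesssim1$.

For $|x|\le\pi/n$ we have $\cos kx=1+O(k/n)$ and $\cos(2n\pm k)x=\cos2nx+O(k/n)$. So $|S_mf_n(x)|\le\log n+O(1)$ for $m<n$, while for $m\ge n$
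\[
S_mf_n(x)=(1+\theta_m\cos2nx)\log n+O(1),
\]
where $0\le\theta_m\le1$, $\theta_{2n}=1$ and $\theta_{3n}=0$. Consequently
\[
S^*f_n(x)=(1+\max\{\cos2nx,0\})\log n+O(1),\qquad |x|\le\pi/n,
\]
and $\|S^*f_n\|_{\BMO}\gtrsim\log n$ for large $n$.

\end{document}
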